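\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\cM}{\mathcal{M}}

\title{On the Inflaton Trench With Threshold Corrections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
One-loop threshold corrections break the shift symmetry behind the inflaton trench of D3/D7 inflation, and existing stabilized models recover a light inflaton by tuning. We show that on $K3\times T^2/\mathbb Z_2$ these corrections cancel for every shape of the torus, provided that one D7 stack both fixes the volume in a supersymmetric Minkowski vacuum and carries the uplifting flux. The trench is then two-dimensional. It is flat up to terms of order $H^2/m^2$ and $m_{3/2}^2/H^2$, where $m$ is the mass of the moduli. Moving the flux away from the stack gives a potential whose inverse is harmonic. For a small displacement we solve the two-field slow-roll dynamics, and find $4/3\le N(1-n_s)\le 25/12$ on the attractor.
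\end{abstract}

\section{Introduction}

A brane can play the role of the inflaton only if the physics that fixes the compactification volume leaves its position light. With the superpotential stabilization of \cite{KKLT} one generically finds an inflaton mass of the order of the Hubble rate $H$ \cite{KKLMMT}. Hsu, Kallosh and Prokushkin \cite{HKP} proposed a way out for the D3/D7 model \cite{DHHK}. They used a shift symmetry to extend the minimum in the volume into a flat ``inflaton trench'', first in AdS and then, after uplifting, in dS.

This trench does not survive at one loop. The D3 brane changes the gauge coupling on the D7 branes, and hence the non-perturbative superpotential \cite{Ganor,BHK,Baumann}. McAllister showed that this restores $\eta\sim1$ unless the complex structure $\tau$ of the torus is tuned at the percent level \cite{McA}. He raised the question whether the volume can be stabilized without affecting the inflaton mass. The detailed studies of $K3\times T^2/\mathbb Z_2$ that followed also needed a cancellation. In \cite{Haack} it is arranged by the choice of $\tau$. The numerical search of \cite{BCP} found inflation with $\tau$ tuned to one part in $10^4$, and a D-term example tuned to one part in $10^6$.

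The purpose of this paper is to construct a trench that includes the threshold corrections and exists for all $\tau$. We place both condensates of a racetrack on one stack of D7 branes and work in a supersymmetric Minkowski vacuum. The superpotential then fixes the holomorphic gauge coupling of that stack. The energy of a D7 flux depends on the D3 position only through another such coupling. In the difference of the two couplings, the term that would give the inflaton a mass of order $H$ drops out. We obtain
\be
V(y)=\frac{C_0}{\;t_0+\dfrac1{2\pi}\ln\left|\dfrac{\wp(y)-\wp(y_c)}{\wp(y)-\wp(y_F)}\right|\;}
\left[1+O\!\left(\frac{H^2}{m^2}+\frac{m_{3/2}^2}{H^2}\right)\right].
\label{main}
\ee
Here $y$, $y_c$ and $y_F$ are the positions of the D3 brane, the condensates and the flux, $\wp$ is the Weierstrass function, and $C_0$, $t_0$ are constants. For $y_F=y_c$ both real directions on the torus are flat, whereas the trench of \cite{HKP} had one flat direction and omitted the thresholds. For $y_F$ near $y_c$ the potential is that of a dipole or a quadrupole, and it supports slow roll.

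Several ingredients are known. Minkowski racetrack vacua are due to Kallosh and Linde \cite{KL}, and the decoupling of moduli stabilized in this way was studied in \cite{BDW,BWW}. Racetracks with D3-dependent prefactors, including nearly Minkowski ones, were considered in a warped throat in \cite{CHS}. There the uplift depends on the overall volume, and inflation occurs at a tuned inflection point. Our effective action is that of \cite{Haack,BCP}. As in those papers, we work within four-dimensional supergravity and take the source of the inflationary energy as an input.

\section{D7 gauge couplings and the volume modulus}

We set $M_P=1$. The D3 position obeys $y\simeq y+1\simeq y+\tau\simeq-y$, and $\tau_2=\im\tau$. Fluxes fix $\tau$, the dilaton and the D7 positions. The other fields are the $K3$ volume modulus $\rho$ and a set $Z^i$ descending from $\mathcal N=2$ hypermultiplets, which contains the remaining K\"ahler moduli. The K\"ahler potential is \cite{Haack,BCP}
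\be
K=-\ln s+K_H(Z,\bar Z),\qquad s=\rho+\bar\rho-\frac{2(\im y)^2}{\tau_2}.
\label{K}
\ee
A stack of D7 branes wrapping $K3$ at $y_a$ has the holomorphic gauge coupling \cite{BHK,Haack,BCP}
\be
T_a=\rho-\frac1{2\pi}\ln\Theta_a(y)+\text{const},\qquad
\Theta_a(y)=\vartheta_1(y-y_a)\,\vartheta_1(y+y_a).
\label{Ta}
\ee
Here $\re T_a=4\pi/g_a^2$, and $\vartheta_1$ has simple zeros on $\mathbb Z+\tau\mathbb Z$. The logarithm is the threshold correction. An $SU(n)$ condensate on the stack contributes a term proportional to $e^{-2\pi T_a/n}$ to the superpotential. The instantons that fix the $Z^i$ wrap the torus and do not depend on $y$ \cite{Haack}.

Let $y_c$ be the position of the condensing stack, and use $T\equiv T_c$ in place of $\rho$. Absorbing the constant in (\ref{Ta}) into $\rho$, we have
\be
s=T+\bar T+G(y),\qquad G=\frac1{2\pi}\ln|\Theta_c|^2-\frac{2(\im y)^2}{\tau_2}.
\label{G}
\ee
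The function $G$ is doubly periodic, and $G_{y\bar y}=-1/\tau_2$ away from the stack. Differentiating $K$ in the coordinates $(T,y,Z)$ gives
\be
K_{y\bar y}=\frac{1+q}{\tau_2s},\qquad
K^{T\bar T}=s^2(1+q),\qquad
\frac{|K_y|^2}{K_{y\bar y}}=\frac q{1+q},\qquad
q\equiv\frac{\tau_2|G_y|^2}{s}.
\label{metric}
\ee
An energy proportional to a power of $s$ therefore gives the D3 brane a mass of order $H$, because $G_{y\bar y}$ never vanishes.

The coupling on a second stack, at $y_F$, behaves differently. It is
\be
T_F=T+\Phi(y),\qquad
\Phi=\frac1{2\pi}\ln\frac{\Theta_c}{\Theta_F}+\text{const}
=\frac1{2\pi}\ln\frac{\wp(y)-\wp(y_c)}{\wp(y)-\wp(y_F)}+\text{const}.
\label{Phi}
\ee
The two ratios are proportional because they are elliptic functions with the same zeros and poles. If a stack sits at the origin, the corresponding factor in the last ratio is replaced by $1$. Unlike $G$, the function $\re\Phi$ is harmonic away from the two stacks.

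\section{BPS branes in Minkowski space with volume stabilization}

Suppose that all condensates which depend on $\rho$ lie at $y_c$. Then
\be
W=W(z),\qquad z^A=(T,Z^i),
\label{W}
\ee
with no further dependence on $y$. We assume that $W$ has a non-degenerate critical point $z_0$,
\be
W_A(z_0)=0,\qquad \det W_{AB}(z_0)\ne0,\qquad w_0\equiv W(z_0),
\label{crit}
\ee
at large $\re T_0$. The basic example is the racetrack \cite{KL}
\be
W=W_0+A_1e^{-a_1T}+A_2e^{-a_2T}+W_Z(Z),\qquad a_j=\frac{2\pi}{n_j},\quad n_1\neq n_2,
\ee
where $W_Z$ is a sum of similar terms for the $Z^i$. It has
\be
T_0=\frac1{a_1-a_2}\ln\left(-\frac{a_1A_1}{a_2A_2}\right),\qquad
W_{TT}(z_0)=a_1(a_1-a_2)A_1e^{-a_1T_0}\ne0,
\ee
and $w_0$ is adjusted through $W_0$.

Two gauge factors can share one position. For instance, a primitive flux $L$ on $K3$ with $c_1(L)^2=-4$ breaks $U(n_1+n_2)$ to $U(n_1)\times U(n_2)$. It leaves no bifundamental matter, since the Riemann--Roch formula gives $h^1(L)=-2-\frac12c_1(L)^2=0$. The flux shifts the two couplings by constants, which we absorb into $A_1$ and $A_2$.

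Now take $w_0=0$. At $z=z_0$ the superpotential and all its first derivatives vanish, whatever the value of $y$. Hence
\be
D_TW=D_iW=D_yW=0,\qquad V_F=0\qquad\text{for all }y .
\ee
To second order in $\delta z=z-z_0$, the F-term potential is
\be
V_F=M_{A\bar B}\,\delta z^A\delta\bar z^{\bar B},\qquad
M_{A\bar B}=e^KK^{C\bar D}\,W_{CA}\,\overline{W_{DB}} .
\label{M}
\ee
The matrix $K^{C\bar D}$ is a principal block of the inverse metric, so $M$ is positive definite. Thus all the $z^A$ are massive, and the complex field $y$ is an exact modulus. We have not used the form of $K$, so corrections to the K\"ahler potential cannot lift this direction. In the original variables the trench is the complex curve $\rho=T_0+\frac1{2\pi}\ln\Theta_c(y)$.

Neither of our two conditions can simply be dropped. First, consider a supersymmetric vacuum of (\ref{K}), (\ref{W}) with $W\neq0$. Since $D_yW=-G_yW/s$, the brane must sit at a critical point of $G$. Up to a constant and a factor, $G$ is the sum of the Green's functions of the torus with sources at $\pm y_c$. It has three or five critical points if $y_c$ is a half-period \cite{LW}, and at most ten otherwise \cite{CFL}. So there is no supersymmetric AdS trench.

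Second, put the two condensates at different points $y_1\ne\pm y_2$ and look for a supersymmetric Minkowski vacuum. The equation $\partial_\rho W=0$ gives $a_1A_1e^{-a_1T_1}=-a_2A_2e^{-a_2T_2}$. Then $\partial_yW=0$ reduces to $\partial_y(T_1-T_2)=0$. By (\ref{Phi}) this can hold only at the orientifold fixed points, so again there is no trench.

\section{dS uplifting with threshold corrections}

A flux that is not anti-self-dual, on D7 branes at $y_F$, gives the D-term energy \cite{BKQ,BCP}
\be
U=\frac{C(Z,\bar Z)}{\re T_F}.
\label{U}
\ee
The numerator is the square of the Fayet--Iliopoulos (FI) term. It does not involve $s$, because the flux gauges axions among the $Z^i$ only, and $K$ in (\ref{K}) is a sum. The logarithm in $T_F$ is the Coleman--Weinberg attraction of the D3 brane. We take the $U(1)$ to be the relative one of two coincident branes. The D3--D7 strings then come in pairs of opposite charge, and there is no kinetic mixing with the $U(1)$ of the D3 brane. We assume $C_0\equiv C(Z_0,\bar Z_0)>0$.

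The same form arises from an F-term, as in P-term inflation \cite{Pterm}. Let $X$ be the scalar in the $\mathcal N=2$ vector multiplet of this $U(1)$. The prepotential $\mathcal F$ is even in $X$, and at $X=0$ the gauge coupling is $\im\mathcal F_{XX}=\re T_F$ in a suitable normalization. From $e^{-K_V}=i(\bar X^\Lambda\mathcal F_\Lambda-X^\Lambda\bar{\mathcal F}_\Lambda)$ one finds, at $X=0$,
\be
K_{X\bar X}=2e^{K_V}\re T_F,\qquad K_X=0,\qquad K_{X\bar J}=0\quad(J\ne X).
\ee
Add a term $fX$ to $W$, and hold $X$ at zero by a nilpotency constraint or a large quartic term in $K$ \cite{KLR}. The potential increases by
\be
\frac{e^{K_V+K_H}|f|^2}{K_{X\bar X}}=\frac{e^{K_H}|f|^2}{2\,\re T_F},
\ee
which is again (\ref{U}). The cancellation of $e^{K_V}$ is of the type discussed in \cite{Stewart}. This version needs no FI term.

We now minimize $V=V_F+U$ over the heavy fields, allowing for a small $w_0$. Let $3H^2=U$ and $m_{3/2}=e^{K/2}|w_0|$, and let $m$ be the smallest mass of the $z^A$. Our expansion parameter is
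\be
\mu^2=\frac{H^2}{m^2}+\frac{m_{3/2}^2}{H^2}.
\ee
To organize the expansion, write $U=\varepsilon^2U_1$, $w_0=\varepsilon w_1$ and $\delta z=\varepsilon\chi$, so that $\mu\sim\varepsilon+|w_1|$. Keep $y$ in a compact region away from the stacks.

Since $V_F$ vanishes to second order at $\delta z=w_0=0$, the function $V/\varepsilon^2$ is smooth in $(\chi,y,\varepsilon,w_1)$, including at $\varepsilon=0$. By (\ref{M}) it has a non-degenerate minimum at $\chi=0$ when $\varepsilon=w_1=0$. The implicit function theorem then gives a unique nearby minimum $\chi=O(\mu)$, which is smooth in $y$.

To evaluate $V$ there, we need $F_I=D_IW$ only to first order:
\be
F_A=W_{AB}\,\delta z^B+K_Aw_0,\qquad F_y=K_yw_0 .
\ee
Completing the square gives
\be
K^{I\bar J}F_I\bar F_{\bar J}=\frac{|F_y|^2}{K_{y\bar y}}+K^{A\bar B}\hat F_A\bar{\hat F}_{\bar B},\qquad
\hat F_A=W_{AB}\,\delta z^B+\hat K_Aw_0,
\ee
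where $\hat K_A=K_A-K_{A\bar y}K_y/K_{y\bar y}$. For (\ref{K}) we have $\hat K_T=-1/[s(1+q)]$ and $\hat K_i=K_i$. We add the linear term $U_A\delta z^A+\text{c.c.}$ and minimize the resulting quadratic form. With $W^{AB}$ the inverse of $W_{AB}$, the result is
\be
V_{\rm eff}=U-(M^{-1})^{A\bar B}U_AU_{\bar B}
-2\,\re\!\big(w_0W^{AB}\hat K_AU_B\big)
+m_{3/2}^2\Big(\frac q{1+q}-3\Big)+O(\mu^4U),
\label{Veff}
\ee
with everything evaluated at $z_0$. The omitted terms are cubic in $V_F$, of order $\varepsilon^3\mu^3$, and quadratic in $U$, of order $\varepsilon^4\mu^2$.

The three displayed corrections have relative sizes $H^2/m^2$, $m_{3/2}/m$ and $m_{3/2}^2/H^2$. Each is $O(\mu^2)$, and each depends on $y$ only through $s$, $q$ and $\re T_F$. Therefore
\be
V_{\rm eff}(y)=\frac{C_0}{\re T_0+\re\Phi(y)}\,\big[1+O(\mu^2)\big],
\label{V}
\ee
and the same estimate holds for the derivatives with respect to $y$. This is (\ref{main}).

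If the flux lies on the condensing stack, $\Phi$ is constant. We then have a two-dimensional dS trench with $\eta=O(\mu^2)$, for every $\tau$. The threshold corrections are of order one in $W$ and in $U$ separately, when these are written in terms of $\rho$. They cancel because $\rho$ follows the brane.

For $y_F\ne\pm y_c$, the function $1/V_{\rm eff}$ is harmonic at leading order. By the maximum principle it has no local extrema between the stacks, so the brane cannot be trapped there.

To compare with \cite{McA,Haack}, consider a fixed point $\omega$ that carries neither stack. There $\Phi'=G_y=0$. Using $(\ln\vartheta_1)''=-\wp+\text{const}$, we find that the mass matrix has eigenvalues $\eta_\pm V$ with
\be
\eta_\pm=\pm\frac{|V_{yy}|}{K_{y\bar y}V}
=\pm\frac{\tau_2\,s}{2\pi\,\re T_F}\,\big|\wp(\omega-y_F)-\wp(\omega-y_c)\big|,
\ee
up to $O(\mu^2)$. This vanishes as $y_F\to y_c$, with no condition on $\tau$.

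It was noted in \cite{Haack} that the flux must be separated from the condensate, since the prefactors in $W$ vanish when the D3 brane reaches the stack. In our model a small separation is enough. At $y=y_F$ we still have $T=T_0$, and $s=2\,\re T_0+G(y_F)$ decreases only as the logarithm of the separation.

\section{Slow roll along the trench}

We now use the leading term of (\ref{V}). The slow-roll equation $dy/d\ln a=-K_{y\bar y}^{-1}\partial_{\bar y}\ln V$ becomes
\be
\frac{d\Phi}{d\ln a}=\frac1\cM,\qquad
\cM\equiv\frac{2\,\re T_F\;K_{y\bar y}}{|\Phi'|^2}.
\label{flow}
\ee
The right-hand side is real, so $\im\Phi$ is conserved. In the $\wp(y)$ plane the trajectories are arcs of circles running from $\wp(y_c)$ to $\wp(y_F)$. The number of e-folds is $\int\cM\,d\,\re\Phi$, and $\epsilon=1/(2\cM\,\re T_F)$.

Let $d=y_F-y_c$ be small, and put $\ell=|y-y_c|$. We set $k=1$ if $y_c$ is a generic point, and $k=2$ if it is on an O7 plane, where $\Theta_c$ has a double zero. We take the constant in $\Phi$ to be of order one. The formulae below hold at leading order in $|d|/\ell$, $\ell$ and $\ln(1/\ell)/s$. In this approximation $s=2\,\re T_F$ is constant.

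Expanding (\ref{G}) and (\ref{Phi}), and dropping the constant in $\Phi$, we obtain
\be
\Phi=\frac{d^k}{2\pi(y-y_c)^k}\equiv u+iv\equiv Re^{i\alpha},\qquad
q=\frac{\ell_0^2}{\ell^2},\qquad \ell_0^2=\frac{k^2\tau_2}{4\pi^2s}.
\ee
Then $\cM$ depends on $R$ alone:
\be
\cM=\frac{\ell^2+\ell_0^2}{k^2\tau_2R^2},\qquad
\ell=\frac{|d|}{(2\pi R)^{1/k}},\qquad
\sigma\equiv-\frac{d\ln\cM}{d\ln R}=2+\frac2{k(1+q)} .
\label{sigma}
\ee
The number of remaining e-folds is
\be
N(u,v)=\int_u^\infty\cM\,du' .
\label{N}
\ee
Slow roll ends at $N\sim1$, where $\ell$ is still much larger than $|d|$. Extending the integral to infinity therefore changes $N$ only by a term of order one.

Both real fields are light, as in other two-field hybrid models \cite{BDKS}. We compute the curvature perturbation generated during slow roll with the $\delta N$ formula \cite{SS}. Define $\tan\Delta=N_v/N_u$. Since $N_u=-\cM$ and $3H^2=C_0/\re T_F$,
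\be
P_\zeta=\frac{H^2}{4\pi^2}\,\frac{|\Phi'|^2}{2K_{y\bar y}}\,(N_u^2+N_v^2)
=\frac{C_0}{12\pi^2}\,\frac{\cM}{\cos^2\Delta}.
\label{P}
\ee
By symmetry we may take $v>0$, so that $0<\alpha<\pi$. Differentiating (\ref{N}) gives
\be
\cM\tan\Delta=\int_u^\infty\frac{\sigma\cM\sin\alpha}{R}\,du',
\label{Delta}
\ee
where integrands are evaluated at $u'+iv$. In particular $0<\Delta<\pi/2$.

From (\ref{sigma}) and (\ref{Delta}) we have $\partial_u\ln\cM=-\sigma\cos\alpha/R$ and $\partial_u\tan\Delta=-\sigma(\sin\alpha-\tan\Delta\cos\alpha)/R$. The tilt is therefore
\be
1-n_s=-\frac{\partial_u\ln P_\zeta}{\cM}=\frac{\sigma\cos(\alpha-2\Delta)}{R\cM}.
\ee
To express it through $N$, note that
\be
uN_u+vN_v=\int_u^\infty\big[\partial_{u'}(u'\cM)+v\,\partial_v\cM\big]du'
=-\int_u^\infty(\sigma-1)\cM\,du'\equiv-\bar\nu N .
\ee
Here $\bar\nu$ is the average of $\sigma-1$ over the remaining e-folds. The left-hand side equals $-R\cM\cos(\alpha-\Delta)/\cos\Delta$. Eliminating $R\cM$, we find
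\be
N(1-n_s)=\frac\sigma{2\bar\nu}\left[1+\frac{\cos(2\alpha-3\Delta)}{\cos\Delta}\right].
\label{tilt}
\ee

We next show that
\be
\alpha/2<\Delta<\alpha .
\label{angles}
\ee
The upper bound is immediate for $\alpha\ge\pi/2$. For $\alpha<\pi/2$, compare (\ref{Delta}) with $\cM=\int_u^\infty(\sigma\cM\cos\alpha/R)\,du'$. This shows that $\tan\Delta$ is a weighted average of $\tan\alpha$ over the later part of the trajectory, where $\alpha$ is smaller.

For the lower bound we use $\partial_u\tan(\alpha/2)=-\tan(\alpha/2)/R$, which gives
\be
\cM\tan\frac\alpha2=\int_u^\infty(1+\sigma\cos\alpha)\tan\frac\alpha2\;\frac{\cM}R\,du' .
\ee
Subtract this from (\ref{Delta}) and use $\sin\alpha=(1+\cos\alpha)\tan(\alpha/2)$. The result is
\be
\cM\Big(\tan\Delta-\tan\frac\alpha2\Big)=\int_u^\infty(\sigma-1)\tan\frac\alpha2\;\frac{\cM}{R}\,du'>0,
\ee
which completes the proof of (\ref{angles}).

It follows that $|2\alpha-3\Delta|<\Delta$, so the bracket in (\ref{tilt}) is at least $2$. If $\alpha\le\pi/2$, then $R$ increases and $\sigma$ decreases for the rest of the motion, so $\bar\nu\le\sigma-1$. Since $\sigma\le2+2/k$, we conclude that
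\be
n_s\le1-\frac4{3N}\quad(k=1),\qquad\qquad n_s\le1-\frac3{2N}\quad(k=2).
\ee
The condition $\alpha\le\pi/2$ holds automatically if at least $2N$ e-folds occur in the region described by (\ref{sigma}), because $\cM$ is even in $u$.

As $R$ grows, $\sin\alpha=v/R$ decreases, so a long period of inflation brings the brane to the axis $\alpha=0$. On this attractor the integral (\ref{N}) is elementary:
\be
N=\frac{2\pi}{k\tau_2}\Big(\frac{\ell}{|d|}\Big)^{k}\left(\frac{\ell^2}{k+2}+\frac{\ell_0^2}{k}\right).
\label{Naxis}
\ee
Any required number of e-folds is thus obtained once $|d|$ is below an upper limit. The tilt is $1-n_s=\sigma/(R\cM)$, that is,
\be
N(1-n_s)=2+\frac{2(q-1)}{3(1+q)^2}\quad(k=1),\qquad
N(1-n_s)=2-\frac1{2(1+q)^2}\quad(k=2),
\ee
with $q$ evaluated at horizon exit. The first expression ranges from $4/3$ at $q=0$ to $25/12$ at $q=3$. The second ranges from $3/2$ to $2$.

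The values at $q=0$ are the familiar ones for inverse-power potentials in brane inflation \cite{ST}. The dependence on $q$ comes from the motion of $\rho$, which accompanies the brane at fixed $T$. For $N=55$ the attractor gives
\be
0.962\lesssim n_s\lesssim0.976,
\ee
whatever the values of $\tau$, $d$ and the racetrack parameters within our approximations. This interval contains the central values $0.965$ of \cite{Planck} and $0.974$ of \cite{ACT}.

As an illustration, take $k=2$, $\tau=i$, $s=40$, and $\ell=0.2$ at $N=55$. Then $q\simeq0.06$, and (\ref{Naxis}) gives $|d|\simeq5\times10^{-3}$. We obtain $n_s\simeq0.972$ and $r=16\epsilon\simeq4\times10^{-7}$. The amplitude $P_\zeta=2.1\times10^{-9}$ fixes $H\simeq6\times10^{-8}$.

Finally, we check when the corrections in (\ref{Veff}) can be ignored. Their contribution to $\partial\ln V/\partial\ln\ell$ is at most of order $\mu^2(q+1/s)$, while the leading term gives $kR/\re T_F$. In the example they are negligible for $\mu\ll10^{-2}$.

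\section{Discussion}

We have shown that the inflaton trench can be made compatible with threshold corrections. No shift symmetry is needed. The superpotential fixes one holomorphic gauge coupling, the inflationary energy depends on another, and the D3 brane changes both by the same amount when the two gauge groups are at the same place. A small separation between them produces the inflaton potential, in the closed form (\ref{main}).

The mechanism does require small numbers. We need $m_{3/2}\ll H\ll m$, which involves the adjustment of $W_0$ made in \cite{KL}, and we need a small $|d|$. These are inequalities on holomorphic parameters. They hold on a neighbourhood of a locus where the brane is an exact modulus, and they replace the cancellation between competing contributions to the inflaton mass used in \cite{McA,Haack,BCP}.

Our results concern the supergravity defined by (\ref{K}), (\ref{Ta}), (\ref{W}) and (\ref{U}). We have not constructed a flux vacuum that realizes it. Keeping a field-dependent FI term non-zero is a known difficulty of D3/D7 inflation \cite{KTW,BDKV,WW}, and we do not resolve it. The F-term version avoids that difficulty in supergravity, but assumes that $X$ is stabilized. We have also not analysed the waterfall stage.

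Two kinds of higher-order terms lie outside this effective theory. Corrections that break the $\mathcal N=2$ factorization could make $C$ depend on $s$. Terms of second order in the condensates need not depend on $T$ alone, and they could set a lower limit on $|d|$. Computing both in an explicit compactification is the natural next step.

\end{document}
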